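\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\ket}{\rangle}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{A passive nonlinear sign-shift gate\\ with a single Kerr cavity in a photonic crystal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that one Kerr cavity in a time-independent linear structure can apply the nonlinear sign-shift (NS) gate to travelling photons with arbitrarily small error. The treatment is fully multimode, assumes no loss, and holds for every nonzero Kerr coefficient and for a two-level emitter. Earlier passive gates for identical photons either need a growing number of nonlinear sites or, with one site, have been optimized numerically to a fidelity of about 99\%. We give an explicit one-dimensional photonic crystal whose two-photon scattering can be solved in closed form. For a family of pulses near a band edge, the infidelity vanishes linearly with the detuning from the edge, and cubically if one parameter is tuned. A finite network on an ordinary waveguide reaches any prescribed accuracy while also preserving the pulse shape. If linear dispersion is not counted as an error, $N$ cavities, only one of them nonlinear, give an error of at most $Ke^{-c\sqrt N}$. The choice of pulse is essential: for Gaussian pulses, the error with one Kerr cavity has a positive lower bound that is independent of the linear structure.
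\end{abstract}

\section{Introduction}

The hardest element of an optical quantum computer is the two-qubit gate. Knill, Laflamme, and Milburn (KLM) reduced it to the nonlinear sign-shift (NS) gate,
\begin{equation}
\alpha|0\ket+\beta|1\ket+\gamma|2\ket\;\rightarrow\;\alpha|0\ket+\beta|1\ket-\gamma|2\ket,
\label{NS}
\end{equation}
which they implemented with probability $1/4$ \cite{KLM}. Azuma proposed a deterministic version that uses slow light in a Kerr-nonlinear photonic crystal \cite{Azuma}. His design has about $5200$ nonlinear layers, and his estimate treats the pulse as a single mode. The single-mode approximation is known to be unreliable here, because a local nonlinearity entangles the frequencies of two travelling photons \cite{Shapiro,Gea}. In particular, a localized scatterer cannot give the same nontrivial conditional phase to all pulses \cite{Xu}.

Later work has followed three routes. The first uses time-dependent control, such as modulated cavity couplings \cite{Heuck} or a temporal trap. The trap gives a fidelity of $99.2\%$ after 17 scatterings \cite{Pettersson}.

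The second route is passive and uses an extended nonlinear medium or many nonlinear sites \cite{Brod,Combes,Viswanathan,Konyk,Schrinski,Levy}. The error then vanishes as the medium grows. For example, Brod and Combes fit the infidelity of $N$ cross-Kerr sites by $0.537N^{-1.61}$, with linear dispersion not counted as an error \cite{Brod}.

The third route is passive and uses one nonlinear element per NS gate. With Gaussian pulses, a bare two-level emitter gives a fidelity of $84\%$ \cite{Nysteen}, and emitter--cavity systems operated at a two-photon transition give about $60\%$ \cite{Duda}. The best result we know of is that of Tian and Chen, who optimize one emitter and four linear cavities numerically and reach an overlap of $0.991$ \cite{Tian}. To our knowledge, it has not been determined whether the error on this route can tend to zero. (Gates that store a qubit in an atom between successive photons \cite{Koshino} use a different resource.)

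In this paper, we prove that it can. Our results are as follows.
\begin{enumerate}
\item An explicit photonic crystal with one Kerr cavity of any nonzero strength realizes Eq.~(\ref{NS}) with an error that tends to zero as the pulse approaches a band edge (Theorem~1).
\item Finitely many linear cavities suffice for any prescribed error, even when the pulse shape has to be preserved, as in Ref.~\cite{Tian}. When linear dispersion is not counted, as in Ref.~\cite{Brod}, the error falls faster than any power of the total number of cavities (Theorem~2).
\item The error cannot tend to zero for a Gaussian pulse, or for any fixed pulse whose spectrum is bounded and nonzero almost everywhere (Theorem~3).
\end{enumerate}

We use several known ideas. Two-photon scattering from one nonlinear site is an exactly solvable rank-one problem \cite{Shi,Yafaev}. Tian and Chen take as their input the time reverse of the emission from the nonlinear site, which is the member $\lambda=0$ of our family of pulses. Wang {\it et al}.\ showed that a divergent density of states gives a universal limit of the single-particle scattering matrix \cite{Wang}. We obtain a limit of this type for a photon pair. The correspondence between chains and orthogonal polynomials is standard \cite{Chin}, and rational approximation with error $e^{-c\sqrt N}$ goes back to Newman \cite{Newman}. The new step is to find product pulses that experience only a phase depending on the total energy, and to concentrate them at an edge where that phase is $\pi$.

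Section~\ref{outline} derives an exact formula for the error. Section~\ref{crystal} presents the crystal, Sec.~\ref{finite} the finite networks, and Sec.~\ref{converse} the negative result. Section~\ref{discussion} discusses the limitations. The longer derivations are in the appendices.

We first fix the measure of error. Let $f(\omega)$ be the normalized spectral amplitude of the pulse, so that $|2\ket=f\otimes f$. Let $S$ be the scattering operator relative to the same device without its nonlinearity. It is the identity on the vacuum and on one photon. We define
\begin{equation}
\varepsilon=\|S(f\otimes f)+f\otimes f\|.
\label{error}
\end{equation}
In KLM's circuit, the rails that carry the logical value $1$ of two dual-rail qubits meet at a balanced beamsplitter, pass through one NS gate each, and are recombined. We send the other two rails through linear copies of the device. Only the logical input $11$ feels the nonlinearity, because it becomes $(|2\ket|0\ket-|0\ket|2\ket)/\sqrt2$. Hence, for every input, the output is within distance $\varepsilon$ of the ideal one. The worst-case fidelity (squared overlap) of both the NS gate and the conditional sign-flip gate is therefore at least $1-\varepsilon^2$.

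\section{An outline of the NS gate with one Kerr cavity}
\label{outline}

We put $\hbar=1$ and consider
\begin{equation}
H=H_0+\chi\,(a_0^\dagger)^2a_0^2,
\end{equation}
where $a_0$ is the mode of the Kerr cavity. The Hamiltonian $H_0$ describes a lossless, time-independent linear structure that includes this cavity and has one port and no bound modes.

We represent one-photon states by functions of frequency, on which $H_0$ acts as multiplication by $\omega$. The state $a_0^\dagger|0\ket$ is then a unit vector $g(\omega)$, and $\rho=|g|^2$ is the local density of states of the Kerr cavity. Multiplying all one-photon amplitudes by the same frequency-dependent phase only changes the representation.

On two-photon states, $H_0$ is multiplication by $E=\omega_1+\omega_2$. The Kerr term is exactly $2\chi|v\ket\langle v|$, with $v=g\otimes g$. The energy distribution of $v$ is the convolution $\sigma=\rho*\rho$. We define
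\begin{equation}
I(z)=\int\frac{\sigma(E)\,dE}{E-z},\qquad F(z)=\nu+I(z),\qquad \nu=\frac1{2\chi}.
\end{equation}
For real $E$ we write $F(E)=F(E+i0)$, so that $\im F(E)=\pi\sigma(E)$. The Lippmann--Schwinger equation has the solution $T(z)=|v\ket\langle v|/F(z)$. This leads to the following standard result \cite[Sec.~6.7]{Yafaev}.

\bigskip
\noindent
{\bf Rank-one scattering formula}:
Let $\mathcal M$ be the subspace of states of the form $m(E)v$. The scattering operator exists and is unitary. It is the identity on the orthogonal complement of $\mathcal M$, and on $\mathcal M$ it is multiplication by
\begin{equation}
s(E)=\overline{F(E)}/F(E).
\label{phase}
\end{equation}

\bigskip
A two-level emitter in place of the Kerr cavity is the limit $\chi\to\infty$ \cite{Shi}. It is included below as the case $\nu=0$.

A general product state does not lie in $\mathcal M$, and its component outside $\mathcal M$ acquires no phase at all. We therefore choose
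\begin{equation}
f_\lambda(\omega)=Z^{-1/2}e^{-\lambda\omega}g(\omega),\qquad Z=\int\rho(\omega)e^{-2\lambda\omega}d\omega .
\label{pulse}
\end{equation}
Since $f_\lambda\otimes f_\lambda=Z^{-1}e^{-\lambda E}v$, this state lies in $\mathcal M$ whenever $Z$ is finite. Equations~(\ref{error}) and (\ref{phase}) give the exact formula
\begin{equation}
\varepsilon^2=4\int w(E)D(E)\,dE,\qquad D=\frac{(\re F)^2}{|F|^2},
\label{exact}
\end{equation}
where $w(E)=Z^{-2}e^{-2\lambda E}\sigma(E)$ is the energy distribution of the pair.

By increasing $|\lambda|$, we concentrate $w$ at a band edge without leaving $\mathcal M$. It remains to find a structure for which $D$ vanishes at that edge.

\section{Two-photon scattering at the band edges of the photonic crystal}
\label{crystal}

Our crystal is a semi-infinite chain of coupled cavities, with the Kerr cavity at its end:
\begin{equation}
H_0=\sum_{n\ge0}\Big(\omega_c+\frac{J}{4n^2-1}\Big)a_n^\dagger a_n
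+\sum_{n\ge1}J_n(a_{n-1}^\dagger a_n+a_n^\dagger a_{n-1}),
\label{chain}
\end{equation}
where $J>0$ and
\begin{equation}
J_1=J\sqrt{\frac32},\qquad J_n=J\sqrt{1-\frac{1}{4(2n-1)^2}}\quad\mbox{for $n\ge2$}.
\end{equation}
The deviations from periodicity fall off as $n^{-2}$. Far from the end, the dispersion relation is $\omega=\omega_c+2J\cos k$. The photons arrive along the chain and are reflected.

The one-photon matrix of $(H_0-\omega_c)/2J$ is the recurrence matrix of the orthonormal Jacobi polynomials with weight $(1-t)^{-1/4}(1+t)^{-3/4}$ \cite{Szego}. The normalized weight is therefore the spectral density of cavity $0$. We now measure frequencies from the lower band edge $\omega_c-2J$, in units of the bandwidth $4J$. Then $\nu=2J/\chi$, and we may take $g=\sqrt\rho$ with
\begin{equation}
\rho(\omega)=\frac{\omega^{-3/4}(1-\omega)^{-1/4}}{\sqrt2\,\pi}\qquad\mbox{for $0<\omega<1$}.
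\label{rho}
\end{equation}

In Appendix~\ref{green} we show that
\begin{equation}
F(E)=\begin{cases}
\nu-B\sqrt{2-E}\,Q+iAP/\sqrt E & \mbox{for $0<E<1$},\\[2pt]
\nu-AP/\sqrt E+iB\sqrt{2-E}\,Q & \mbox{for $1<E<2$}.
\end{cases}
\label{F}
\end{equation}
Here
\begin{equation}
A=\frac{\sqrt\pi}{\Gamma(3/4)^2}=1.1803\ldots,\qquad
B=\frac{2\sqrt\pi}{\Gamma(1/4)^2}=0.2696\ldots,
\end{equation}
and $P$ and $Q$ are hypergeometric functions of $y=E(2-E)$:
\begin{equation}
P={}_2F_1(\tfrac14,\tfrac14;\tfrac12;y),\qquad Q={}_2F_1(\tfrac34,\tfrac34;\tfrac32;y).
\end{equation}
We also show there that, for $0\le y<1$,
\begin{equation}
P,Q\ge1,\qquad BQ\le AP,\qquad P-1\le y\Big(\frac18+\frac{Q-1}{4}\Big).
\label{ineq}
\end{equation}

Let $\Delta$ be the mean distance of the photon frequency from the band edge, in units of the bandwidth. Thus $\Delta=\int\omega|f_\lambda|^2d\omega$ for $\lambda>0$, and $\Delta=\int(1-\omega)|f_\lambda|^2d\omega$ for $\lambda<0$. By Watson's lemma, $\Delta\sim1/(8\lambda)$ as $\lambda\to+\infty$ and $\Delta\sim3/(8|\lambda|)$ as $\lambda\to-\infty$.

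\bigskip
\noindent
{\bf Theorem 1}:
The crystal (\ref{chain}) and the pulse (\ref{pulse}) have the following errors.

(i) At the lower edge ($\lambda>0$), for every real $\nu$,
\begin{equation}
\varepsilon^2\le8\big(\sqrt2+|\nu|/A\big)^2\Delta .
\end{equation}

(ii) At the lower edge, for $\nu=\sqrt2B$,
\begin{equation}
\varepsilon^2=240(B/A)^2\Delta^3+O(\Delta^4),\qquad 240(B/A)^2=12.5\ldots
\end{equation}

(iii) At the upper edge ($\lambda<0$), for $\nu=A/\sqrt2$,
\begin{equation}
\varepsilon^2\le24\Delta .
\end{equation}

\bigskip
\noindent
{\bf Proof}:
Put $x=E$ at the lower edge and $x=2-E$ at the upper edge. In both cases $y=x(2-x)$, and the mean of $x$ under $w$ is $2\Delta$. By Eq.~(\ref{exact}), a bound $D\le Lx$ for $0<x<2$ implies $\varepsilon^2\le8L\Delta$. We use $D\le1$ and $D\le(\re F/\im F)^2$.

(i) For $x<1$, Eqs.~(\ref{F}) and (\ref{ineq}) give
\begin{equation}
\frac{|\re F|}{\im F}\le\frac{|\nu|+\sqrt2BQ}{AP}\sqrt x\le\Big(\frac{|\nu|}{A}+\sqrt2\Big)\sqrt x .
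\end{equation}
Thus $D\le Lx$ with $L=(\sqrt2+|\nu|/A)^2$. For $x\ge1$ the same bound follows from $D\le1$.

(ii) Since $Q=1+3x/4+O(x^2)$, we have $\re F=-Bx/\sqrt2+O(x^2)$. Therefore $D=B^2x^3/(2A^2)+O(x^4)$. Near the edge, $w$ is proportional to $x^{-1/2}e^{-2\lambda x}[1+O(x)]$. Watson's lemma gives
\begin{equation}
\varepsilon^2=\frac{2B^2}{A^2}\,\frac{15}{8}\,(2\lambda)^{-3}\,[1+O(1/\lambda)] .
\end{equation}
The result follows from $(2\lambda)^{-1}=4\Delta[1+O(\Delta)]$.

(iii) Put $\kappa=(1-x/2)^{-1/2}$. For $x<1$, Eq.~(\ref{F}) gives
\begin{equation}
\frac{|\re F|}{\im F}=\frac{A}{\sqrt2B}\,\frac{\kappa P-1}{\sqrt x\,Q}.
\end{equation}
We have $\kappa y\le2x$. For $x\le1/3$, convexity gives $\kappa-1\le3(\sqrt{6/5}-1)x\le0.29x$. With Eq.~(\ref{ineq}), we obtain
\begin{equation}
\kappa P-1=\kappa(P-1)+(\kappa-1)\le\frac x4+\frac x2(Q-1)+0.29x\le0.54\,xQ .
\end{equation}
Because $A/(\sqrt2B)<3.1$, it follows that $D\le(3.1\times0.54)^2x\le3x$. For $x\ge1/3$, the bound $D\le3x$ follows from $D\le1$. \hfill$\square$

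\bigskip
The two edges work in different ways. At the lower edge, $\im F$ diverges while $\re F$ stays finite. The slow light thus saturates the phase at $\pi$ for any $\chi\ne0$, and no time of flight has to be matched to the nonlinearity. At the upper edge, $\im F$ vanishes as $\sqrt x$, and our choice of $\nu$ makes $\re F$ vanish as $x$. This is the analogue of a zero-energy resonance in $s$-wave scattering.

For orientation, we take the value $\chi=1.38\times10^{10}$ s$^{-1}$ estimated in Ref.~\cite{Azuma}. Case (iii) requires $J\simeq5.76\times10^9$ s$^{-1}$. It guarantees a worst-case fidelity of at least $99.9\%$ when the mean detuning from the edge is at most $9.5\times10^5$ s$^{-1}$. Case (ii) requires $J\simeq2.63\times10^9$ s$^{-1}$. At $\Delta=0.01$, which is a mean detuning of $1.05\times10^8$ s$^{-1}$, the leading term of $\varepsilon^2$ is $1.3\times10^{-5}$.

\section{The NS gate with a finite number of cavities}
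\label{finite}

We now replace the semi-infinite crystal by $N$ coupled cavities attached to an ordinary waveguide. In input--output theory \cite{Gardiner}, the linear part of such a network obeys
\begin{equation}
\dot a=-\big(i\Omega+\tfrac12kk^\dagger\big)a+k\,c_{\rm in},\qquad c_{\rm out}=c_{\rm in}-k^\dagger a .
\label{network}
\end{equation}
Here $a=(a_0,\ldots,a_{N-1})^T$, $\Omega$ is a constant Hermitian matrix, and $k$ is a constant vector. Only cavity $0$ is nonlinear.

\bigskip
\noindent
{\bf Theorem 2}:
Fix any $\chi\neq0$, or take a two-level emitter.

(a) For every $\varepsilon_*>0$ there are a finite network, a pulse, and a delay $T$ with the following property. For every normalized input $\alpha|0\ket+\beta|1\ket+\gamma|2\ket$, the output is within distance $\varepsilon_*$ of $\alpha|0\ket+\beta|1\ket-\gamma|2\ket$ in the same pulse delayed by $T$.

(b) There are absolute constants $K,c>0$ such that, for every $N$, some network of at most $N$ cavities and some pulse give $\varepsilon\le Ke^{-c\sqrt N}$.

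\bigskip
In the rest of this section, $g$ and $f_\lambda$ are those of Sec.~\ref{crystal}, extended by zero to the real line, and $\lambda>0$. The letter $K$ denotes absolute constants that may change from line to line. We choose the unit of frequency so that $|\nu|\le1$. We need the following stability estimate, which is proved in Appendix~\ref{stability}.

\bigskip
\noindent
{\bf Lemma}:
Suppose that the Kerr mode of another structure is a unit vector $\tilde g$ with $\|\tilde g-g\|\le\eta\le1$. For the same $\nu$ and the same pulse $f_\lambda$, its error satisfies
\begin{equation}
\tilde\varepsilon\le\varepsilon+K\eta^{1/6}/Z .
\label{lemma}
\end{equation}

\bigskip
Next we determine which Kerr modes a network can provide. A photon with incoming amplitude $f$ excites cavity $j$ with amplitude $\int R_j(\omega)f(\omega)e^{-i\omega t}d\omega$ and leaves with amplitude $r(\omega)f(\omega)$. In the representation by incoming amplitudes, the Kerr mode is thus $\overline{R_0}$.

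Choose any poles $z_j=\omega_j-i\gamma_j/2$ with $\gamma_j>0$. Put $k_j=\sqrt{\gamma_j}$, $\Omega_{jj}=\omega_j$, and $\Omega_{jl}=-\frac i2\sqrt{\gamma_j\gamma_l}$ for $l<j$. Equation~(\ref{network}) is then triangular, and its solution is
\begin{equation}
R_j=\sqrt{\frac{\gamma_j}{2\pi}}\,\frac{i}{\omega-z_j}\prod_{l<j}\frac{\omega-\bar z_l}{\omega-z_l},\qquad
r=\prod_l\frac{\omega-\bar z_l}{\omega-z_l}.
\end{equation}
The $R_j$ are the orthonormal Takenaka--Malmquist functions. Their span $\mathcal R$ consists of the polynomials of degree less than $N$ divided by $\prod_l(\omega-z_l)$. Equivalently, $\mathcal R=H^2\ominus rH^2$, where the Hardy space $H^2$ consists of the amplitudes of signals supported in $t\ge0$. If $P_+$ is the projector onto $H^2$, the projector onto $\mathcal R$ is $P_+-rP_+\bar r$.

For a unitary matrix $V$, the network with parameters $(V\Omega V^\dagger,Vk)$ has the same $r$, and its responses are $\sum_lV_{jl}R_l$. Hence every unit vector of $\mathcal R$ is the response $R_0$ of some network.

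\bigskip
\noindent
{\bf Proof of Theorem 2(a)}:
By Theorem~1(i) and the Lemma, we can choose first $\lambda$ and then $\eta$ so that the right side of Eq.~(\ref{lemma}) is less than $\varepsilon_*/2$. Let $N$ be even, and put all poles at $-2iN/T$. Then, for each $\omega$,
\begin{equation}
r(\omega)=\Big(\frac{1+i\omega T/2N}{1-i\omega T/2N}\Big)^N\rightarrow e^{i\omega T}\qquad\mbox{as $N\to\infty$}.
\end{equation}
Since $|r|=1$, the projector $P_+-rP_+\bar r$ converges strongly to the projector onto signals supported in $[0,T]$. The weight of the signal $e^{i\omega T/2}g$ outside this interval tends to zero as $T\to\infty$.

Let $R_0$ be the normalized projection of $e^{i\omega T/2}g$ onto $\mathcal R$. Taking first $T$ and then $N$ large, we obtain $\|\tilde g-g\|\le\eta$ for $\tilde g=e^{i\omega T/2}\overline{R_0}$. The incoming pulse $f=e^{-i\omega T/2}f_\lambda$ therefore has $\tilde\varepsilon<\varepsilon_*/2$.

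The outgoing one- and two-photon amplitudes are $rf$ and $(r\otimes r)\tilde S(f\otimes f)$, where $\tilde S$ is the scattering operator of the network. Their distances from $e^{i\omega T}f$ and $-e^{iET}f\otimes f$ are at most $\tilde\varepsilon+2\|(r-e^{i\omega T})f\|$. By dominated convergence, this is less than $\varepsilon_*$ for large $N$. \hfill$\square$

\bigskip
\noindent
{\bf Proof of Theorem 2(b)}:
Let $\mathcal C$ be the boundary of the square with vertices $0$, $(1-i)/2$, $1$, and $(1+i)/2$. The function $g(\zeta)\propto\zeta^{-3/8}(1-\zeta)^{-1/8}$ is analytic inside $\mathcal C$ and has integrable singularities at $0$ and $1$. For every real $\omega\neq0,1$, whether inside or outside the band, Cauchy's formula gives
\begin{equation}
g(\omega)=\frac1{2\pi i}\oint_{\mathcal C}\frac{g(\zeta)\,d\zeta}{\zeta-\omega}.
\end{equation}
The kernel $1/(\zeta-\omega)$ has norm $(\pi/|\im\zeta|)^{1/2}$ in $L^2(d\omega)$.

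On each of the four sides, let $u$ be the distance from the real vertex. We discard the part $u<2^{-m}/\sqrt2$. This changes the integral by a function whose norm is at most
\begin{equation}
K\int_0^{2^{-m}}u^{-3/8-1/2}\,du\le K2^{-m/8}.
\end{equation}
We cut the rest of the side into the $m$ segments $2^{-j}\le\sqrt2u\le2^{1-j}$, $j=1,\ldots,m$. If $\zeta_0$ is the midpoint of a segment, then $|\zeta-\zeta_0|\le\frac12|\im\zeta_0|$ on that segment. In the identity
\begin{equation}
\frac1{\zeta-\omega}=-\sum_{n=0}^{m-1}\frac{(\zeta-\zeta_0)^n}{(\omega-\zeta_0)^{n+1}}
+\Big(\frac{\zeta-\zeta_0}{\omega-\zeta_0}\Big)^m\frac1{\zeta-\omega},
\end{equation}
the last term is thus bounded by $2^{-m}/|\zeta-\omega|$. Dropping it on all segments costs at most $K2^{-m}$ in norm. We obtain a rational function $G$ with $\|G-g\|\le K2^{-m/8}$. It vanishes at infinity and has at most $4m^2$ poles, counted with multiplicity, none of them real.

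Let $b(\omega)=\prod(\omega-p)/(\omega-\bar p)$, where $p$ runs over the poles of $G$ in the upper half-plane. All poles of $R_0=bG/\|G\|$ lie in the lower half-plane, so $R_0$ is the response of a network with at most $4m^2$ cavities. For large $m$, the Lemma applies to $\tilde g=b\overline{R_0}=\overline G/\|G\|$ with $\eta=K2^{-m/8}$. The corresponding incoming pulse is $\bar bf_\lambda$.

For $\lambda\ge1$, Eq.~(\ref{rho}) gives $1/Z\le K\lambda^{1/4}$ and $\Delta\le K/\lambda$. Theorem~1(i) and the Lemma then give
\begin{equation}
\tilde\varepsilon\le K\big(\lambda^{-1/2}+\lambda^{1/4}2^{-m/48}\big).
\end{equation}
With $\lambda=2^{m/36}$, this is $\tilde\varepsilon\le K2^{-m/72}$. We take $m=\lfloor\sqrt N/2\rfloor$. Small values of $N$ are covered by increasing $K$, since the error never exceeds $2$. \hfill$\square$

\section{Pulses for which one Kerr cavity is not enough}
\label{converse}

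Our pulses have a sharp spectral edge. The next theorem shows that no choice of linear structure makes the gate arbitrarily accurate for the usual pulse shapes.

\bigskip
\noindent
{\bf Theorem 3}:
Let $f$ be bounded and nonzero almost everywhere on the real line. There is a number $\varepsilon_0(f)>0$ such that $\varepsilon\ge\varepsilon_0(f)$ for every unit vector $g\in L^2(\mathbb R)$ and every real $\nu$.

\bigskip
The proof is in Appendix~\ref{floor}. The theorem covers Gaussian and Lorentzian spectra. Because the class of devices is invariant under shifts and rescalings of frequency, the same $\varepsilon_0$ applies to all Gaussian pulses.

The theorem also covers each pulse of strictly finite duration, whose spectrum is an entire function. This is consistent with Theorem~2, because $\varepsilon_0$ depends on the pulse. Replacing $f$ by $f'$ changes the error (\ref{error}) by at most $4\|f-f'\|$. Our pulses, truncated to a long enough time window, therefore reach any prescribed positive error.

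\section{Discussion}
\label{discussion}

Azuma's conclusion that a Kerr-nonlinear photonic crystal can give a deterministic NS gate holds, to any accuracy, in a full multimode theory. With the crystal and pulses given here, one nonlinear cavity is enough. Thus the supremum of the fidelity of a passive NS gate with one nonlinear element is unity. The limits found in Refs.~\cite{Nysteen,Duda} and the residual error in Ref.~\cite{Tian} belong to particular structures and pulses. By Theorem~2(b), a conditional sign-flip gate with error $\varepsilon$ needs two Kerr cavities and $O(\log^2(1/\varepsilon))$ linear ones. In the fit of Ref.~\cite{Brod}, the number of nonlinear sites grows as a power of $1/\varepsilon$.

These results concern an ideal model, and they have three limitations.

First, we have not included loss or disorder, and the pulses have long tails. In an ordinary waveguide, the lower edge contributes a tail $|t|^{-5/4}$ to the intensity, and the upper edge a tail $|t|^{-7/4}$. We therefore expect case (iii) of Theorem~1 to tolerate loss and a finite time window better than case (ii), despite its weaker bound.

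Second, parts (a) and (b) of Theorem~2 use different networks, and both allow general couplings between cavities. The networks of part (a) preserve the pulse, so they can be cascaded. Those of part (b) disperse it linearly, and their linewidths span a range that grows as a power of $1/\varepsilon$.

Third, the constants in Theorem~2(b) are poor. We do not claim to improve on Ref.~\cite{Tian} with four cavities. Our proof of Theorem~3 also gives no value for $\varepsilon_0$. The best small networks and the best fidelity for Gaussian pulses remain to be found.

\appendix

\section{The two-photon Green function of the crystal}
\label{green}

For $u>0$, Euler's integral applied to Eq.~(\ref{rho}) gives $\int\rho(\omega)d\omega/(\omega+u)=u^{-3/4}(1+u)^{-1/4}$. Hence
\begin{equation}
I(-u)=\int_0^1\rho(\omega)\,(\omega+u)^{-3/4}(1+\omega+u)^{-1/4}\,d\omega .
\end{equation}
We substitute $\omega=ut/M$, where $M=1+u-t$ and $0<t<1$. Then
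\begin{equation}
\begin{aligned}
1-\omega&=\frac{(1+u)(1-t)}{M}, & \omega+u&=\frac{u(1+u)}{M},\\
1+\omega+u&=\frac{(1+u)^2-t}{M}, & d\omega&=\frac{u(1+u)}{M^2}\,dt .
\end{aligned}
\end{equation}
The powers of $M$ cancel, and we obtain
\begin{equation}
I(-u)=\frac1{\sqrt u}\int_0^1\frac{\rho(t)\,dt}{[(1+u)^2-t]^{1/4}}
=\frac{{}_2F_1\big(\frac14,\frac14;1;(1+u)^{-2}\big)}{\sqrt{u(1+u)}} .
\end{equation}
By analytic continuation, for all $z\notin[0,2]$,
\begin{equation}
I(z)=\frac{(1-1/z)^{1/2}}{1-z}\;{}_2F_1\big(\tfrac14,\tfrac14;1;(1-z)^{-2}\big).
\end{equation}
For real $z\notin[0,2]$, put $y=z(2-z)<0$. The connection formula \cite[15.3.9]{AS} reads
\begin{equation}
{}_2F_1\big(\tfrac14,\tfrac14;1;(1-z)^{-2}\big)=|1-z|^{1/2}\big[AP(y)-B\sqrt{-y}\,Q(y)\big].
\end{equation}
Thus
\begin{equation}
I(z)=\begin{cases}
AP(y)/\sqrt{-z}-B\sqrt{2-z}\,Q(y) & \mbox{for $z<0$},\\[2pt]
-AP(y)/\sqrt z+B\sqrt{z-2}\,Q(y) & \mbox{for $z>2$}.
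\end{cases}
\end{equation}
The variable $y=1-(1-z)^2$ meets the cut $[1,\infty)$ of $P$ and $Q$ only when $\re z=1$. The first expression therefore extends to the part $\re z<1$ of the upper half-plane, and the second to the part $\re z>1$. At $z=E+i0$ we have $\sqrt{-z}=-i\sqrt E$ and $\sqrt{z-2}=i\sqrt{2-E}$. This gives Eq.~(\ref{F}).

To prove Eq.~(\ref{ineq}), write $P=\sum P_ny^n$ and $Q=\sum Q_ny^n$. The coefficients are positive, with $P_0=Q_0=1$, $P_1=1/8$, and
\begin{equation}
\frac{P_{n+1}}{P_n}=\frac{(n+\frac14)^2}{(n+\frac12)(n+1)},\qquad
\frac{Q_{n+1}}{Q_n}=\frac{(n+\frac34)^2}{(n+\frac32)(n+1)}.
\end{equation}
Stirling's formula gives $nP_n\to B/2$ and $nQ_n\to A/2$. The sequences $Q_n/P_n$ and $P_{n+1}/Q_n$ are increasing, because
\begin{equation}
\begin{aligned}
(n+\tfrac34)^2(n+\tfrac12)-(n+\tfrac14)^2(n+\tfrac32)&=\tfrac n2+\tfrac3{16}>0,\\
(n+\tfrac54)^2(n+1)-(n+\tfrac34)^2(n+2)&=\tfrac n2+\tfrac7{16}>0 .
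\end{aligned}
\end{equation}
Each is bounded by its limit. Hence $BQ_n\le AP_n$ and $P_{n+1}\le(B/A)Q_n\le Q_n/4$. Summing over $n$, with the term $P_1=1/8$ kept separately, gives Eq.~(\ref{ineq}).

\section{Stability of the gate against a change of the Kerr mode}
\label{stability}

We prove the Lemma. A tilde marks the quantities that belong to $\tilde g$. Let $m(E)=Z^{-1}e^{-\lambda E}$ on $[0,2]$ and $m(E)=0$ elsewhere, so that $|m|\le1/Z$. Put
\begin{equation}
\psi=m(E)\,g\otimes g=f_\lambda\otimes f_\lambda,\qquad \tilde\psi=m(E)\,\tilde g\otimes\tilde g .
\end{equation}
Then $\|\psi-\tilde\psi\|\le2\eta/Z$. The rank-one formula gives $S\psi=s\psi$ and $\tilde S\tilde\psi=\tilde s\tilde\psi$. Therefore
\begin{equation}
\tilde S\psi-S\psi=(\tilde S-\tilde s)(\psi-\tilde\psi)+(\tilde s-s)\psi,
\end{equation}
and
\begin{equation}
\tilde\varepsilon\le\varepsilon+\frac{4\eta}Z+\frac1Z\Big(\int_0^2\sigma\,|\tilde s-s|^2dE\Big)^{1/2}.
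\label{split}
\end{equation}

We estimate the integral with Kolmogorov's inequality \cite{Garnett}. It states that, for integrable $\phi$ and $\tau>0$, the set of real $E$ with $|\int\phi(t)dt/(t-E-i0)|>\tau$ has measure at most $K\|\phi\|_1/\tau$. We have $\|\tilde\sigma-\sigma\|_1\le2\|\tilde\rho-\rho\|_1\le4\eta$. Thus the set $X\subset[0,2]$ on which $|\tilde F-F|>\tau$ has measure $|X|\le K\eta/\tau$.

Outside $X$,
\begin{equation}
|\tilde s-s|=2|\sin(\arg\tilde F-\arg F)|\le\frac{2|\tilde F-F|}{|F|}\le\frac{2\tau}{\pi\sigma}.
\end{equation}
Together with $|\tilde s-s|\le2$, this gives $\sigma|\tilde s-s|^2\le4\tau/\pi$.

On $X$ we use a bound for $\sigma$. Since $P_n$ and $Q_n$ are $O(1/n)$, the functions $P$ and $Q$ grow at most logarithmically as $y\to1$. Equation~(\ref{F}) then gives $\sigma\le K(E^{-1/2}+|E-1|^{-1/2})$, so that $\int_X\sigma\,dE\le K|X|^{1/2}$.

The integral in Eq.~(\ref{split}) is therefore at most $K(\tau+\sqrt{\eta/\tau})$. The choice $\tau=\eta^{1/3}$ proves the Lemma. \hfill$\square$

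\section{The lower bound on the error}
\label{floor}

We prove Theorem~3. Put $\psi=f\otimes f$ and $w=|f|^2*|f|^2$. By the assumptions on $f$, the function $w$ is continuous, strictly positive, and integrable. Suppose that a sequence of devices $(g_n,\nu_n)$ has $\varepsilon_n\to0$. We pass to subsequences as needed to obtain convergence almost everywhere.

Let $\psi_n=m_n(E)\,g_n\otimes g_n$ be the projection of $\psi$ onto $\mathcal M_n$. The rank-one formula gives
\begin{equation}
\varepsilon_n^2=4\|\psi-\psi_n\|^2+\|(s_n+1)\psi_n\|^2 .
\end{equation}
Hence $\psi_n\to\psi$ in norm, and $\int w|s_n+1|^2dE\to0$. The first statement implies that the energy distribution $|m_n|^2\sigma_n$ of $\psi_n$ tends to $w$ in $L^1$. Since $\arg F_n\in[0,\pi]$ and $w>0$, we obtain, almost everywhere,
\begin{equation}
\psi_n\to\psi,\qquad |m_n|^2\sigma_n\to w,\qquad \arg F_n\to\pi/2 .
\label{limits}
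\end{equation}

Each $F_n$ maps the upper half-plane into itself. By the exponential representation of such functions \cite{AD}, there is a real constant $c_n$ such that, for almost every $E$,
\begin{equation}
\log|F_n(E)|-c_n=\frac1\pi\,\mathrm{P.V.}\!\int\Big(\frac1{t-E}-\frac t{1+t^2}\Big)\Big(\arg F_n(t)-\frac\pi2\Big)dt .
\end{equation}
The right side tends to zero in $L^2(-L,L)$ for every $L$. For the part $|t|\le2L$, this follows from the boundedness of the Hilbert transform on $L^2$. For the part $|t|>2L$, the kernel is $O(t^{-2})$ uniformly in $|E|\le L$, and dominated convergence applies. Since $\pi\sigma_n=|F_n|\sin\arg F_n$, we may assume that $\pi e^{-c_n}\sigma_n\to1$ almost everywhere.

Combining this with Eq.~(\ref{limits}), we find that, almost everywhere,
\begin{equation}
\pi e^{-c_n}\rho_n(\omega_1)\rho_n(\omega_2)
=\pi e^{-c_n}\sigma_n\,\frac{|\psi_n|^2}{|m_n|^2\sigma_n}
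\;\rightarrow\;\frac{|f(\omega_1)|^2|f(\omega_2)|^2}{w(\omega_1+\omega_2)} .
\end{equation}
The left side is a function of $\omega_1$ times a function of $\omega_2$, and $f$ is nonzero almost everywhere. It follows that
\begin{equation}
w(\omega_1+\omega_2)\,w(\omega_3+\omega_4)=w(\omega_1+\omega_4)\,w(\omega_3+\omega_2)
\end{equation}
almost everywhere, and hence everywhere by continuity. Setting $\omega_3=\omega_4=0$ gives $w(\omega_1+\omega_2)w(0)=w(\omega_1)w(\omega_2)$. Thus $w(E)=w(0)e^{\mu E}$ for some real $\mu$. Such a function is not integrable on the real line, which is a contradiction. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{KLM} E.~Knill, R.~Laflamme, and G.~J.~Milburn, Nature {\bf 409}, 46 (2001).

\bibitem{Azuma} H.~Azuma, ``Quantum computation with Kerr-nonlinear photonic crystals,'' arXiv:quant-ph/0604086.

\bibitem{Shapiro} J.~H.~Shapiro, Phys. Rev. A {\bf 73}, 062305 (2006).

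\bibitem{Gea} J.~Gea-Banacloche, Phys. Rev. A {\bf 81}, 043823 (2010).

\bibitem{Xu} S.~Xu, E.~Rephaeli, and S.~Fan, Phys. Rev. Lett. {\bf 111}, 223602 (2013).

\bibitem{Heuck} M.~Heuck, K.~Jacobs, and D.~R.~Englund, Phys. Rev. Lett. {\bf 124}, 160501 (2020).

\bibitem{Pettersson} L.~A.~Pettersson, V.~R.~Christiansen, K.~M{\o}lmer, and A.~S.~S{\o}rensen, arXiv:2603.10805.

\bibitem{Brod} D.~J.~Brod and J.~Combes, Phys. Rev. Lett. {\bf 117}, 080502 (2016).

\bibitem{Combes} J.~Combes and D.~J.~Brod, arXiv:1804.08531.

\bibitem{Viswanathan} B.~Viswanathan and J.~Gea-Banacloche, arXiv:1712.03914.

\bibitem{Konyk} W.~Konyk and J.~Gea-Banacloche, arXiv:1807.07224.

\bibitem{Schrinski} B.~Schrinski, M.~Lamaison, and A.~S.~S{\o}rensen, arXiv:2112.11328.

\bibitem{Levy} T.~Levy-Yeyati, C.~Vega, T.~Ramos, and A.~Gonz\'alez-Tudela, PRX Quantum {\bf 6}, 010342 (2025).

\bibitem{Nysteen} A.~Nysteen, D.~P.~S.~McCutcheon, M.~Heuck, J.~M{\o}rk, and D.~R.~Englund, Phys. Rev. A {\bf 95}, 062304 (2017).

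\bibitem{Duda} M.~Duda and P.~Kok, arXiv:2609.26429.

\bibitem{Tian} Z.~Tian and X.-W.~Chen, arXiv:2312.10719.

\bibitem{Koshino} K.~Koshino, S.~Ishizaka, and Y.~Nakamura, Phys. Rev. A {\bf 82}, 010301 (2010).

\bibitem{Shi} T.~Shi, D.~E.~Chang, and J.~I.~Cirac, Phys. Rev. A {\bf 92}, 053834 (2015).

\bibitem{Yafaev} D.~R.~Yafaev, {\it Mathematical Scattering Theory: General Theory} (American Mathematical Society, Providence, 1992).

\bibitem{Wang} Y.~Wang, M.~J.~Gullans, X.~Na, S.~Whitsitt, and A.~V.~Gorshkov, arXiv:2103.09830.

\bibitem{Chin} A.~W.~Chin, \'A.~Rivas, S.~F.~Huelga, and M.~B.~Plenio, J. Math. Phys. {\bf 51}, 092109 (2010).

\bibitem{Newman} D.~J.~Newman, Michigan Math. J. {\bf 11}, 11 (1964).

\bibitem{Szego} G.~Szeg\H{o}, {\it Orthogonal Polynomials}, 4th ed. (American Mathematical Society, Providence, 1975), Chap.~IV.

\bibitem{Gardiner} C.~W.~Gardiner and M.~J.~Collett, Phys. Rev. A {\bf 31}, 3761 (1985).

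\bibitem{AS} M.~Abramowitz and I.~A.~Stegun, {\it Handbook of Mathematical Functions} (Dover, New York, 1965).

\bibitem{Garnett} J.~B.~Garnett, {\it Bounded Analytic Functions} (Academic Press, New York, 1981), Chap.~III.

\bibitem{AD} N.~Aronszajn and W.~F.~Donoghue, J. Analyse Math. {\bf 5}, 321 (1956).

\end{thebibliography}

\end{document}
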